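\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\KL}{\mathcal{D}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{Sharp Low-SNR Capacity of Sparse Multipath Channels for Arbitrary Coherence and Peakiness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the leading term, with its constant, of the gap between the signal-to-noise ratio $\rho$ and the ergodic capacity $C$ of a single-antenna non-coherent block fading channel as $\rho\to0$. One formula holds uniformly in the coherence dimension $N$ and in the peak constraint on the energy of a block, for every fading law of finite power that is not discrete. The converse covers all inputs. Raghavan, Hariharan and Sayeed showed that non-peaky training over a sparse multipath channel attains $\rho-O(\rho^{1+\epsilon})$ when $N=\rho^{-\mu}$ with $\mu>1+2\epsilon$. Other work gives the best exponents for Rayleigh block fading, but not the constant. For fading with finite differential entropy and fourth moment we obtain the following: 1) Non-peaky signals attain $\rho-O(\rho^{1+\epsilon})$ if and only if $N$ is at least of order $\rho^{-1-\epsilon}\log(1/\rho)$, and second-order optimality holds if and only if $N\rho^2/\log(1/\rho)\to\infty$; 2) Without a peak constraint and for $0<\mu\le2$, the gap is asymptotic to $c(\mu)\rho\sqrt{\log(1/\rho)/N}$ with an explicit $c(\mu)$; and 3) Above a sharp coherence threshold, capacity is determined to within $o(1/N)$. We also remove the block fading idealization. The necessary and sufficient condition for attaining $\rho-O(\rho^{1+\epsilon})$ is the same for every arrangement of equal-power Rayleigh paths in delay and Doppler, known or unknown.
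\end{abstract}

\section{Introduction}

At large bandwidths the signal-to-noise ratio $\rho$ per dimension is small, and the capacity $C$ of a fading channel is at most $\rho$ nats per dimension. Energy efficiency is then governed by the gap $\rho-C$. If the receiver knows the channel, the gap is of order $\rho^2$. If it does not, and the channel decorrelates over a fixed number of dimensions, the gap is much larger, and peaky signals are needed even to make it $o(\rho)$ \cite{verdu}. Sparse multipath channels lie between these extremes, because their coherence dimension $N$, the number of signal dimensions per unknown coefficient, grows with bandwidth and signaling duration.

In this paper, we study how $\rho-C$ depends on $N$ and on the permitted peakiness. Our starting point is the main theorem of Raghavan, Hariharan and Sayeed \cite[Theorem 1]{rhs}. For Rayleigh block fading with $N=\rho^{-\mu}$, it shows that a non-peaky training scheme attains $\rho-O(\rho^{1+\epsilon})$ when $\mu>1+2\epsilon$, and is second-order optimal when $\mu>3$. The necessity part of that theorem is proved for a particular lower bound on the rate, so it does not limit capacity. The same paper leaves open whether its conclusions survive non-Gaussian fading, or a more accurate model of sparsity than block fading.

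The closest work on capacity itself is that of Zheng, Tse and M\'edard \cite{zheng} and its multi-antenna extension by Ray, M\'edard and Zheng \cite{ray}. For Rayleigh fading without a peak constraint, they show that the relative gap $1-C/\rho$ has exponent $\min\{\mu/2,1\}$. Their necessary and sufficient conditions on $N$ differ by an arbitrarily small power of $\rho$. Under a peak constraint, Sethuraman and Hajek \cite{sh} found the capacity per unit energy, which gives a converse. Achievable rates for non-peaky and duty-cycled signals appear in \cite{durisi,lozano,gomez}. In particular, \cite{lozano,gomez} attain a relative gap of order $\sqrt{\log N/N}$, but their upper bounds on the rate concern restricted classes of signals. For Rayleigh fading with $N=1$, the exponent of $\log(1/\rho)$ in the gap is known \cite{zheng,ray}, and \cite{rezki} describes the best on-off input through a transcendental equation. For sparse channels, \cite{porrat} studies when spread-spectrum signals reach the wideband limit.

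We make four contributions. First, we give a formula for $\rho-C$ whose relative error vanishes uniformly in $N$ and in the peak constraint, for every non-discrete fading law (Theorem~\ref{thm1}). It accounts for the information carried by the pattern of active blocks, which changes the leading constant. Second, we derive explicit constants and exact coherence requirements, logarithmic factors included (Corollaries~\ref{cor1}--\ref{cor3}). These confirm the expectation in \cite{rhs} that Gaussian statistics are inessential. Third, for large coherence we find capacity to within $o(1/N)$ (Theorem~\ref{thm2}). Finally, we show that the coherence requirement is unchanged when block fading is replaced by an arbitrary set of delay-Doppler paths (Theorem~\ref{thm3}).

Section~\ref{sec2} describes the channel models and the signals. Section~\ref{sec3} states the main theorem. Section~\ref{sec4} develops its consequences and extensions and compares them with earlier results, and Section~\ref{sec5} concludes. All proofs are in the Appendix.

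\section{System Setup}
\label{sec2}

Logarithms are natural. We write $\E[U]_+$ for the mean of $\max\{U,0\}$, $h(\cdot)$ for differential entropy and $\KL(\cdot\|\cdot)$ for relative entropy. Unless stated otherwise, limits are taken as $\rho\to0$. The relation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between two positive constants. Throughout,
\[
L=\log(1/\rho),\qquad \phi(a)=a-\log(1+a).
\]
The function $\phi$ is convex and non-negative on $(-1,\infty)$. For $a\ge0$,
\begin{equation}
\frac{a^2}{2(1+a)}\le\phi(a)\le\min\Big\{a,\frac{a^2}{2}\Big\},\qquad \log(1+a)\le\sqrt{2\phi(a)}.
\label{phi}
\end{equation}

\subsection{Block Fading Channel Modeling}

In the model of \cite{rhs}, a signal of duration $T$, bandwidth $W$ and power $P$ has $\rho=P/W$. Its $TW$ dimensions are divided into independently fading blocks of dimension $N$ (written $N_c$ there). Sparsity exponents $\delta_1$ in Doppler and $\delta_2$ in delay give $N\propto T^{1-\delta_1}W^{1-\delta_2}$. We allow any integer $N\ge1$. One block is described by
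\[
Y=HX+Z,\qquad X\in\mathbb C^N,
\]
where $H$, $X$ and $Z$ are independent and $Z$ has law $Q=\CN(0,I)$. Neither terminal knows the scalar $H$. Its law is fixed, and $G=|H|^2$ has mean one. With $S=\|X\|^2/N$, the input constraints are
\begin{equation}
\E S\le\rho,\qquad S\le A,\qquad\text{where } A\in[\rho,\infty].
\label{constraints}
\end{equation}
Thus $A/\rho$ is the permitted peakiness ratio, and $A=\rho$ describes non-peaky signaling. The ergodic capacity per dimension is $C=N^{-1}\sup I(X;Y)$. We say explicitly when a result also holds under the stronger \emph{symbol constraint} $|X_k|^2\le A$.

We assume that the law of $H$ is not discrete, that is, not concentrated on a countable set. Every law with a uniform phase qualifies. For $Z_0$ of law $\CN(0,1)$, the cost of learning $H$ with energy $u$ is
\[
J(u)=I(H;\sqrt u\,H+Z_0),\qquad j(u)=J(u)/u .
\]
The derivative $J'(u)$ is the minimum mean squared error in estimating $H$ from $\sqrt uH+Z_0$ \cite{gsv}. It is non-increasing and at most $1/(1+u)$. Hence $j$ is non-increasing, $0<j(u)\le1$, $j(\infty)=0$, and
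\begin{equation}
J(u)\le\log(1+u),\qquad J(u)-J(\theta u)\le\log(1/\theta)\quad(0<\theta\le1).
\label{Jprop}
\end{equation}
Lower semicontinuity of mutual information gives $J(\infty)\ge I(H;H)=\infty$.

We call the law \emph{regular} if $H$ has a density with $h(H)>-\infty$ and $\kappa=\E G^2<\infty$. Examples are Rician fading, and Nakagami or log-normal fading with uniform phase. For Rayleigh fading, $J(u)=\log(1+u)$ and $\kappa=2$. Relative entropy with respect to a density proportional to $e^{-|u|}$ is lower semicontinuous, so
\begin{equation}
\E|U_n-U|\to0,\ \ \E|U|<\infty\quad\Longrightarrow\quad\limsup h(U_n)\le h(U).
\label{usc}
\end{equation}
Since also $h(H+Z_0/\sqrt u)\ge h(H)$, every regular law satisfies
\begin{equation}
J(u)=\log u+h(H)-\log(\pi e)+o(1)\qquad(u\to\infty).
\label{Jasym}
\end{equation}

\subsection{Delay-Doppler Channel Modeling}
\label{sec2b}

Block fading idealizes the following model, which we use only in Section~\ref{sec4e}. A frame consists of $n=N_TN_W$ short-time Fourier symbols, indexed by $k=(k_1,k_2)\in\mathbb Z_{N_T}\times\mathbb Z_{N_W}$. As in \cite{rhs}, the channel is taken to be diagonal in this basis:
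\begin{equation}
Y_k=H_kX_k+Z_k,\qquad H_k=\frac1{\sqrt D}\sum_{(\ell,m)\in\Omega}g_{\ell m}\,e^{2\pi i(mk_1/N_T-\ell k_2/N_W)} .
\label{dd}
\end{equation}
Here $\Omega\subseteq\mathbb Z_{N_W}\times\mathbb Z_{N_T}$ is any set of $D$ delay-Doppler bins, and the gains $g_{\ell m}$ are unknown and i.i.d.\ $\CN(0,1)$. The set $\Omega$ is either \emph{known}, meaning deterministic, or \emph{unknown}, meaning random with an arbitrary law and independent of the gains, input and noise. Frames are independent. The coherence dimension is $N=n/D$, the constraints are $\E\|X\|^2\le n\rho$ and $|X_k|^2\le A$, and the capacity is $C_\Omega=n^{-1}\sup I(X;Y)$.

\subsection{On-Off Signaling}

An \emph{on-off input of level} $s\in[\rho,A]$ is zero with probability $1-\zeta$ and active with probability $\zeta=\rho/s$. An active \emph{spherical} input is uniform on the sphere $\|X\|^2=Ns$. An active \emph{QPSK} input has i.i.d.\ uniform QPSK symbols of energy $s$, so it obeys the symbol constraint. The receiver is not told which blocks are active.

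\section{Ergodic Capacity of the Block Fading Channel}
\label{sec3}

The benchmark is the coherent capacity $C_{coh}=\E\log(1+\rho G)\ge C$. For regular laws it equals $\rho-\kappa\rho^2/2+o(\rho^2)$. The following terms come from \cite{verdu,zheng,rhs}.

\begin{defn}
The \emph{relative gap} is $\Gamma=1-C/\rho$. The \emph{operational coherence level} $\epsilon\in(0,1]$ is attained if $\Gamma=O(\rho^\epsilon)$. \emph{First-order optimality} means $\Gamma\to0$, and \emph{second-order optimality} means $C_{coh}-C=o(\rho^2)$.
\end{defn}

For any input, $I(X;Y)=I(H,X;Y)-I(H;Y|X)$ and $I(H,X;Y)=N\E S-\KL(P_Y\|Q)$. The loss per block is therefore
\begin{equation}
\Loss=N\rho-I(X;Y)=N(\rho-\E S)+\E J(NS)+\KL(P_Y\|Q),
\label{loss}
\end{equation}
and $\Gamma=\inf\Loss/(N\rho)$. Since $J(NS)\ge NS\,j(NA)$, we get
\begin{equation}
\Gamma\ge j(NA).
\label{unit}
\end{equation}
For Rayleigh fading this is the bound given by the capacity per unit energy \cite{sh}.

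The main task is to estimate the last term of (\ref{loss}). The first lemma bounds it from below for every input.

\begin{lem}
\label{lem1}
For every input, every $\xi\in(0,1)$ and every $\lambda\ge0$,
\[
\KL(P_Y\|Q)\ge(1-\xi)\,\E[N\phi(SG)-\lambda]_+-e^{-\lambda}/\xi .
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{appA}.
\end{IEEEproof}

The second lemma gives an upper bound of the same form. For finite $s\ge\rho$ define
\[
F(s)=j(Ns)+R(s),\qquad R(s)=\frac{\E[N\phi(sG)-\log(s/\rho)]_+}{Ns},
\]
and let $F_q(s)$ be the same expression with $\phi(a)$ replaced by $a^2/2$. The function $R$ is non-decreasing for $s\ge e\rho$, because there $\phi(sG)/s$ increases and $\log(s/\rho)/s$ decreases.

\begin{lem}
\label{lem2}
Let $s\in[\rho,A]$ be finite and let $\xi\in(0,1]$. On-off spherical inputs give
\begin{equation}
\Gamma\le(1+\xi)^2\Big(F(s)+\frac5{\xi Ns}\Big).
\label{ach}
\end{equation}
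On-off QPSK inputs give (\ref{ach}) with $F_q$ in place of $F$. They also give
\begin{align}
\Gamma&\le j(Ns)+s\,\E G^2/2, \label{simple}\\
\Gamma&\le j(Ns)+\E\min\{G,\rho G^2e^{K^2G^2}\}\qquad\text{if }Ns\le K. \label{chi}
\end{align}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{appB}.
\end{IEEEproof}

Inequality (\ref{simple}) is the familiar duty-cycle bound \cite{lozano,gomez}, and it remains valid if the schedule is fixed in advance. The subtracted term $\log(s/\rho)$ in $F$ is the gain from letting the schedule carry data. It reflects the fact that a rare burst is hard to distinguish from noise, an effect used by Bash, Goeckel and Towsley \cite{bash} for covert communication. Our main result says that no input does better to leading order.

\begin{thm}
\label{thm1}
Let $H$ have any non-discrete law with $\E|H|^2=1$, and let $\Phi=\inf_{\rho\le s\le A}F(s)$. Then $\Gamma/\Phi\to1$ as $\rho\to0$, uniformly in $N\ge1$ and $A\in[\rho,\infty]$. That is,
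\begin{equation}
C=\rho-(1+o(1))\,\rho\inf_{\rho\le s\le A}\frac{J(Ns)+\E\big[N\phi(s|H|^2)-\log(s/\rho)\big]_+}{Ns}.
\label{main}
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{appC}.
\end{IEEEproof}

Some hypothesis on $H$ is needed. If $H\equiv1$, $N=1$ and $A=\infty$, then $\Phi=0<\Gamma$ for small $\rho$.

\section{Discussion of Results}
\label{sec4}

\subsection{Peaky versus Non-Peaky Signaling: Explicit Constants}

We first evaluate (\ref{main}) under the power laws of \cite{rhs}. For $0<\mu\le2$ put
\[
f_\mu(t)=\frac{\mu+\E[t^2G^2-(2-\mu)]_+}{2t},\qquad c(\mu)=\min_{t>0}f_\mu(t)>0 .
\]

\begin{cor}
\label{cor1}
Let the fading law be regular. In (a)--(c), let $N\asymp\rho^{-\mu}$ with $\mu>0$ and $A=\rho^{1-\gamma}$ with $\gamma\in[0,\infty]$.
\begin{itemize}
\item[(a)] If $\mu+2\gamma\le2$, then $\Gamma\sim j(NA)$.
\item[(b)] If $\mu\le2<\mu+2\gamma$, then $\Gamma\sim c(\mu)\sqrt{L/N}$.
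\item[(c)] If $\mu>2$, then $\Gamma\sim\kappa\rho/2$.
\item[(d)] If instead $N\rho^2/L\to x\in(0,\infty)$ and $A/\rho\to\beta\in[1,\infty]$, then
\[
\Gamma\sim\rho\min_{1\le u\le\beta}\Big(\frac1{xu}+\frac{\kappa u}2\Big).
\]
\end{itemize}
On-off QPSK attains all four asymptotics, so they also hold under the symbol constraint.
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{appD}.
\end{IEEEproof}

For Rayleigh fading, parts (a) and (c) already follow from the known bounds (\ref{unit}), (\ref{simple}) and $C\le C_{coh}$. They are included to complete the picture. Parts (b) and (d) use Theorem~\ref{thm1}.

Optimizing (\ref{simple}) gives the constant $\sqrt{\kappa\mu}$ in case (b), and $c(\mu)<\sqrt{\kappa\mu}$ for every $\mu<2$. For Rayleigh fading, $\E[G^2-g^2]_+=2(1+g)e^{-g}$, so for $\mu<2$
\begin{equation}
c(\mu)=\min_{g>0}\Big\{\frac{\mu g}{2\sqrt{2-\mu}}+\sqrt{2-\mu}\,\Big(1+\frac1g\Big)e^{-g}\Big\}.
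\label{cray}
\end{equation}
For example, $c(1)\approx1.12$, whereas (\ref{simple}) gives $\sqrt2$. Part (b) also shows that the estimate $\Gamma\approx1/(2\sqrt N)$, obtained in \cite{ray} by eliminating the exponent parameter, misses a factor of order $\sqrt L$.

\subsection{Coherence Requirements and Signaling Duration}

The next result is the exact counterpart of \cite[Theorem 1]{rhs}. It assumes no scaling law.

\begin{cor}
\label{cor2}
Let the fading law be regular, and let $N$ and $A$ depend arbitrarily on $\rho$.
\begin{itemize}
\item[(a)] First-order optimality holds if and only if $NA\to\infty$.
\item[(b)] The level $\epsilon\in(0,1]$ is attained if and only if, for some $c_0>0$ and all small $\rho$,
\begin{equation}
N\ge c_0\log(1/\rho)\,\max\{\rho^{-2\epsilon},\ \rho^{-\epsilon}/A\}.
\label{cond}
\end{equation}
\item[(c)] Second-order optimality holds if and only if $N\rho^2/\log(1/\rho)\to\infty$, whatever the value of $A$.
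\end{itemize}
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{appE}.
\end{IEEEproof}

For non-peaky signals and $N=\rho^{-\mu}$, condition (\ref{cond}) reads $\mu>1+\epsilon$, in place of $\mu>1+2\epsilon$. In terms of the sparsity exponents, with $\delta_1<1$, the signaling duration that is necessary and sufficient has order
\[
\big(W^{\epsilon+\delta_2}\log W\big)^{1/(1-\delta_1)},
\]
in place of $W^{(2\epsilon+\delta_2)/(1-\delta_1)}$.

\begin{rem}
If $H$ is circularly symmetric, a common rotation of the symbols of a block does not change the output law. We may therefore take the first QPSK symbol to be a fixed pilot. For $A=\rho$ the result is a single-pilot scheme as in \cite{rhs}, with training fraction $1/N$, and it attains level $\epsilon$ under (\ref{cond}). The larger exponent in \cite{rhs} is thus the price of estimating from the pilot alone and treating the error as noise. The benefit of processing pilots and data jointly was studied in \cite{jlm}.
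\end{rem}

\subsection{The Rich Multipath Extreme}

Theorem~\ref{thm1} also covers coherence dimensions that are bounded or grow more slowly than any power of $1/\rho$.

\begin{cor}
\label{cor3}
Consider Rayleigh fading with $A=\infty$ and $\log N=o(L)$. Let $B>0$ solve $N\phi(B/N)=L$. Then
\[
\Gamma\sim\frac{\log B}{B}\,\log\frac L{\log B}.
\]
In particular, if $N=o(L)$, then $\rho-C\sim\rho\,(\log\log(1/\rho))^2/\log(1/\rho)$.
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{appF}.
\end{IEEEproof}

Thus coherence has no effect on the leading term of the gap until $N$ is of order $\log(1/\rho)$.

\subsection{The Coherent Extreme}

When $N\rho^2/L\to\infty$, the gap is dominated by $\rho-C_{coh}$, and Theorem~\ref{thm1} does not resolve the penalty $C_{coh}-C$. The next theorem does. Let $\Delta_H=h(G)+\log\pi-h(H)$. For a regular law this is finite and non-negative, and it is zero for circularly symmetric fading.

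\begin{thm}
\label{thm2}
Let the fading law be regular and suppose that $\liminf N\rho^2/L>2/\kappa$. Then, for any $A=A(\rho)\in[\rho,\infty]$,
\begin{equation}
C=C_{coh}-\frac1N\Big(\frac12\log\frac{2\pi N}e-\Delta_H+o(1)\Big).
\label{fine}
\end{equation}
The non-peaky spherical input attains this expansion.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{appG}.
\end{IEEEproof}

The threshold $2/\kappa$ is sharp: by Corollary~\ref{cor1}(d), (\ref{fine}) fails when $x<2/\kappa$ and $\beta>1$. The term $\frac12\log N$ is the difference between the cost $\log(N\rho)$ of learning $H$ and the information $\frac12\log(N\rho^2)$ that the received energy gives about $G$. The latter has the usual form for one real parameter \cite{cb}.

\subsection{Arbitrary Delay-Doppler Patterns}
\label{sec4e}

We now turn to the model (\ref{dd}), which in general has no independent coherence blocks. Let $\Gamma_\Omega=1-C_\Omega/\rho$. Here $j(u)=\log(1+u)/u$ and $\kappa=2$.

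\begin{thm}
\label{thm3}
Let $N_T$, $N_W$, $D$, $\Omega$ and $A$ depend arbitrarily on $\rho$.
\begin{enumerate}
\item Let $\epsilon\in(0,1]$. Whether $\Omega$ is known or unknown, $\Gamma_\Omega=O(\rho^\epsilon)$ if and only if (\ref{cond}) holds.
\item If $\Omega$ is known, parts (a) and (c) of Corollary~\ref{cor1} hold for $\Gamma_\Omega$, and in case (b)
\begin{equation}
\frac{\mu}{8\sqrt{1+\mu}}-o(1)\le\Gamma_\Omega\sqrt{N/L}\le\sqrt{2\mu}+o(1).
\label{pattern}
\end{equation}
\item For all sufficiently small $\mu>0$, no single constant is the limit of $\Gamma_\Omega\sqrt{N/L}$ in case (b) for all known patterns.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{appH}.
\end{IEEEproof}

For non-peaky signals ($\gamma=0$), only cases (a) and (c) occur. Block fading then predicts the exact leading term for every known pattern. For peaky signals it predicts the order, and part 3) shows that it cannot always predict the constant.

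\section{Conclusions}
\label{sec5}

We have found the leading term of the low-SNR capacity gap of the single-antenna block fading channel for all coherence dimensions, all peak constraints of the form (\ref{constraints}) and all non-discrete fading laws. A single on-off level suffices, provided that the on-off pattern carries information. The resulting coherence requirement (\ref{cond}) is the same for all regular fading laws, and for all arrangements of equal-power Rayleigh paths.

Three questions are not settled here. We have not found the constant in (\ref{pattern}) as a function of the pattern. Under the symbol constraint we have exact constants in the regimes of Corollary~\ref{cor1}, but no formula that is uniform in $N$. Finally, we have not treated multiple antennas.

\appendices

\section{Proof of Lemma \ref{lem1}}
\label{appA}

Let $V=\|Y\|^2/N$, $U=N\phi([V-1]_+)$ and $f=(1-\xi)[U-\lambda]_+$. Under $Q$, the variable $NV$ is a sum of $N$ independent unit exponentials. Chernoff's bound gives $Q(V\ge1+a)\le e^{-N\phi(a)}$ for $a\ge0$, and so $Q(U>u)\le e^{-u}$ for $u\ge0$. Hence
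\[
\log\E_Qe^f\le\E_Qe^f-1\le\int_0^\infty(1-\xi)e^{(1-\xi)u}e^{-\lambda-u}\,du\le e^{-\lambda}/\xi .
\]
The function $f$ is convex in $V$, and under the true output law $\E[V|H,X]=1+SG$. Jensen's inequality gives $\E f\ge(1-\xi)\E[N\phi(SG)-\lambda]_+$. The lemma follows from the Donsker--Varadhan inequality $\KL(P_Y\|Q)\ge\E f-\log\E_Qe^f$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem2}}
\label{appB}

Condition on the fading. Let $P_1$ be the output law of an active block, and let $\Lambda=dP_1/dQ$. We first show that under $P_1$
\begin{equation}
\log\Lambda\le b+\sqrt{2b}+\Xi,\qquad\E\Xi=0,\qquad\E\Xi^2\le4b.
\label{llr}
\end{equation}
Here $b=N\phi(a)$ for a spherical input with received SNR $a$, and $b=\sum_ka_k^2/2$ for QPSK with received symbol SNRs $a_k$.

\emph{Spherical input.} We use an explicit form of the comparison between spherical and Gaussian output densities (cf.\ \cite{ppv}). A coordinate of a uniform unit vector in $\mathbb C^N$ has $2k$-th absolute moment $k!/(N)_k$, where $(N)_k=N(N+1)\cdots(N+k-1)$. Therefore
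\[
\Lambda(y)=e^{-Na}\sum_{k\ge0}\frac{(Na\|y\|^2)^k}{k!\,(N)_k}
=e^{-Na}\sum_{k\ge0}\frac1{k!}\Big(\frac{a\|y\|^2}{1+a}\Big)^k\prod_{r=0}^{k-1}\frac{1+a}{1+r/N}.
\]
The factors in the product decrease with $r$, so its logarithm is at most
\[
\log(1+a)+N\int_0^a\log\frac{1+a}{1+v}\,dv=\log(1+a)+N\phi(a).
\]
It follows that
\begin{equation}
\log\Lambda\le N\phi(a)+\log(1+a)+\Xi,\qquad\Xi=\frac a{1+a}\big(\|Y\|^2-N(1+a)\big).
\label{sphere}
\end{equation}
Under $P_1$, $\|Y\|^2$ has mean $N(1+a)$ and variance $N(1+2a)$. So $\E\Xi^2\le2Na^2/(1+a)$, and (\ref{phi}) gives (\ref{llr}).

\emph{QPSK input.} A symbol with received SNR $a$ contributes to $\log\Lambda$ two independent copies of $\ell_a=\log\cosh(a+\sqrt aU)-a/2$, where $U$ is a real standard normal variable. A change of measure and Gaussian integration by parts give
\[
q(a):=\E\tanh^2(a+\sqrt aU)=e^{-a/2}\E[\sinh(\sqrt aU)\tanh(\sqrt aU)]
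\le e^{-a/2}\E[\sqrt aU\sinh(\sqrt aU)]=a .
\]
The same change of measure shows that $\E\tanh(a+\sqrt aU)=q(a)$. Hence
\[
\frac d{da}\E\ell_a=q(a)+\frac{1-q(a)}2-\frac12=\frac{q(a)}2,
\]
and $\E\ell_a\le a^2/4$. The Gaussian Poincar\'e inequality gives $\mathrm{Var}\,\ell_a\le a\,q(a)\le a^2$. Summing over symbols proves (\ref{llr}), and also
\begin{equation}
\KL(P_1\|Q)\le\sum_ka_k^2/2 .
\label{qpsk}
\end{equation}

\emph{The on-off mixture.} Let $P_\zeta=(1-\zeta)Q+\zeta P_1$. Since $\E_Q\log(1-\zeta+\zeta\Lambda)\le0$,
\[
\KL(P_\zeta\|Q)\le\zeta\,\E_{P_1}\log(1+\zeta\Lambda)\le\zeta\big(\log2+\E_{P_1}[\log\Lambda-\log(1/\zeta)]_+\big).
\]
For $b>0$ we have $\sqrt{2b}\le\xi b/2+1/\xi$ and $\E[\Xi-\xi b/2]_+\le\E\Xi^2/(2\xi b)\le2/\xi$. Thus
\begin{equation}
\KL(P_\zeta\|Q)\le\zeta\big([(1+\xi)b-\log(1/\zeta)]_++4/\xi\big),
\label{mix}
\end{equation}
which is trivial for $b=0$. By convexity, $\KL(P_Y\|Q)$ is at most the average of $\KL(P_\zeta\|Q)$ over the fading.

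Now use the level $s'=\max\{\rho,s/(1+\xi)\}$. Let $\varphi(a)$ denote $\phi(a)$ or $a^2/2$, according to the input. We claim that
\[
\E[(1+\xi)N\varphi(s'G)-\log(s'/\rho)]_+\le(1+\xi)\big(\E[N\varphi(sG)-\log(s/\rho)]_++\xi\big).
\]
If $s'=s/(1+\xi)$, this follows from $(1+\xi)\varphi(s'G)\le\varphi(sG)$ and $\log(s/s')\le\xi$. If $s'=\rho$, it follows from $\varphi(\rho G)\le\varphi(sG)$ and $\log(s/\rho)\le\xi$. Substitute the claim and (\ref{mix}) in (\ref{loss}), and use $J(Ns')\le J(Ns)$ and $1/s'\le(1+\xi)/s$. This gives (\ref{ach}) and its QPSK version.

For the last two bounds use QPSK at level $s$, with $a=sG$. Convexity gives $\KL(P_\zeta\|Q)\le\zeta\KL(P_1\|Q)$, so (\ref{qpsk}) implies (\ref{simple}). Convexity also gives $\KL(P_\zeta\|Q)\le\zeta Na=N\rho G$. Finally, $\E_Q\Lambda^2=(\cosh a)^{2N}\le e^{Na^2}$. Bounding relative entropy by the $\chi^2$ divergence, we get for $Ns\le K$
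\[
\KL(P_\zeta\|Q)\le\zeta^2(e^{Na^2}-1)\le N\rho^2G^2e^{K^2G^2}.
\]
This proves (\ref{chi}). \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm1}}
\label{appC}

Fix $\xi\in(0,1/5)$. Choose $K$ with $J(K)\ge4/\xi^2$, and put $\eta=\xi j(K)/5$. Steps 1 and 2 show that, for all $\rho$, $N$ and $A$,
\begin{equation}
\Phi\le\eta\quad\Longrightarrow\quad(1-5\xi)\Phi\le\Gamma\le(1+5\xi)\Phi .
\label{nonasym}
\end{equation}
Step 3 treats the remaining parameters.

\emph{Step 1: Achievability.} If $F(s)<j(K)$, then $j(Ns)<j(K)$, so $Ns>K$ and $J(Ns)\ge4/\xi^2$. Hence $5/(\xi Ns)\le(5\xi/4)F(s)$. Taking the infimum over such $s$ in (\ref{ach}) gives $\Gamma\le(1+\xi)^2(1+5\xi/4)\Phi\le(1+5\xi)\Phi$.

\emph{Step 2: Converse.} It suffices to show that every input with $\Loss\le\eta N\rho$ satisfies $\Loss\ge(1-5\xi)N\rho\Phi$. Let $m=\E S$. By (\ref{loss}), $\Loss>0$ and $m\ge(1-\xi)\rho$. We choose the threshold in Lemma~\ref{lem1} according to the loss itself:
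\[
e^{-\lambda}=\min\{1,\xi^2\Loss\},\qquad\psi(s)=\E[N\phi(sG)-\lambda]_+ .
\]
Then $e^{-\lambda}/\xi\le\xi\Loss$, so (\ref{loss}) and Lemma~\ref{lem1} give
\begin{equation}
\mathcal M:=N(\rho-m)+\E[J(NS)+\psi(S)]\le\frac{1+\xi}{1-\xi}\,\Loss\le2\Loss .
\label{M}
\end{equation}
The point $(m,\E[J(NS)+\psi(S)])$ lies in the convex hull of a connected plane curve. By the Fenchel--Eggleston theorem it is a convex combination of two points of that curve. Without changing $m$ or $\mathcal M$, we may therefore let $S$ take two values $s_1\le s_2$ in $[0,A]$, with probabilities $1-p$ and $p$. The numbers $\Loss$ and $\lambda$ are kept fixed.

Case 1: $s_1\le\xi\rho$ and $s_2\ge\rho$. Then $ps_2\ge m-\xi\rho\ge(1-2\xi)\rho\ge\rho/2$, and (\ref{M}) gives
\[
\Loss\ge\frac{p\,J(Ns_2)}2\ge\frac{\rho}{4s_2}J(Ns_2).
\]
Thus $j(Ns_2)\le4\eta<j(K)$, and so $J(Ns_2)\ge4/\xi^2$. The same display now gives $\xi^2\Loss\ge\rho/s_2$, whence $\lambda\le\log(s_2/\rho)$. Therefore
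\[
\mathcal M\ge p\,[J(Ns_2)+\psi(s_2)]\ge pNs_2F(s_2)\ge(1-2\xi)N\rho\Phi .
\]

Case 2: $s_1>\xi\rho$ or $s_2<\rho$. Then $\Pr(S>\xi\rho)\ge1-2\xi$. This is clear in the first alternative, and in the second it follows from $m\le\xi\rho+\rho\Pr(S>\xi\rho)$. By (\ref{M}), $\Loss\ge J(\xi N\rho)/4$. Thus $j(\xi N\rho)\le4\eta/\xi<j(K)$, so $J(\xi N\rho)\ge4/\xi^2$. This has two consequences. First, $\xi^2\Loss\ge1$, so $\lambda=0$. Second, by (\ref{Jprop}),
\[
J(\xi N\rho)\ge J(N\rho)-\log(1/\xi)\ge(1-\xi)J(N\rho).
\]
The function $\psi$ is convex and $N$-Lipschitz, so $N(\rho-m)+\E\psi(S)\ge\psi(\rho)$. Therefore
\[
\mathcal M\ge(1-3\xi)[J(N\rho)+\psi(\rho)]=(1-3\xi)N\rho F(\rho)\ge(1-3\xi)N\rho\Phi .
\]

In both cases (\ref{M}) gives $\Loss\ge(1-2\xi)(1-3\xi)N\rho\Phi\ge(1-5\xi)N\rho\Phi$.

\emph{Step 3: The range $\Phi>\eta$.} Choose $K'$ with $j(K')\le\eta/2$, and put
\[
\omega(\rho)=\max\big\{\E\phi(\sqrt\rho\,G)/\sqrt\rho,\ \E[G-L/(2K')]_+\big\}.
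\]
By dominated convergence, $\omega(\rho)\to0$. The first entry bounds $R(s)$ when $s\le\sqrt\rho$. The second bounds it when $s>\sqrt\rho$ and $Ns\le K'$. Taking $s=\max\{\rho,K'/N\}$, we get for $\rho<1$
\begin{equation}
NA>K'\quad\Longrightarrow\quad\Phi\le j(K')+\omega(\rho).
\label{largeNA}
\end{equation}
So for small $\rho$, the inequality $\Phi>\eta$ forces $NA\le K'$. In that case $j(NA)\le\Phi\le F(A)\le j(NA)+\omega(\rho)$. By (\ref{unit}) and (\ref{chi}) with $s=A$, also $\Gamma=j(NA)+o(1)$ uniformly. Since $j(NA)\ge j(K')>0$, the ratio $\Gamma/\Phi$ tends to one uniformly in this range. As $\xi$ was arbitrary, this and (\ref{nonasym}) prove the theorem. \hfill$\blacksquare$

\section{Proof of Corollary \ref{cor1}}
\label{appD}

In case (a) we have $\gamma<1$, so $A\to0$. By (\ref{unit}) and (\ref{simple}), $j(NA)\le\Gamma\le j(NA)+\kappa A/2$. If $\mu+\gamma\le1$, then $j(NA)$ is bounded away from zero. Otherwise $J(NA)\to\infty$ while $NA^2=O(1)$. Either way $A=o(j(NA))$.

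In case (c), $1-C_{coh}/\rho\le\Gamma\le\kappa\rho/2+j(N\rho)$ and $j(N\rho)=o(\rho)$.

For (b) and (d) we prove a common statement. Suppose that $\log N\sim\mu L$ with $0<\mu\le2$, that $\rho\sqrt{N/L}\to t_0<\infty$, and that $A\sqrt{N/L}\to t_1\in(0,\infty]$. Then
\begin{equation}
\Gamma\sqrt{N/L}\to\min\{f_\mu(t):\ t_0\le t\le t_1,\ 0<t<\infty\}.
\label{common}
\end{equation}
To see this, write $s=t\sqrt{L/N}$. If $t\to t_*\in(0,\infty)$, then
\[
\frac{J(Ns)}L\to\frac\mu2,\qquad\frac{\log(s/\rho)}L\to1-\frac\mu2,\qquad\frac{N\phi(sG)}L\to\frac{t_*^2G^2}2,
\]
where the first limit uses (\ref{Jasym}). By dominated convergence, both $F(s)\sqrt{N/L}$ and $F_q(s)\sqrt{N/L}$ tend to $f_\mu(t_*)$. If $t\to0$, comparison with a fixed small $t$ and the monotonicity of $j$ give $F(s)\sqrt{N/L}\to\infty$. If $t\to\infty$, comparison with a fixed large $t$ and the monotonicity of $R$ give the same. Theorem~\ref{thm1} now yields (\ref{common}). QPSK attains the limit by Lemma~\ref{lem2}, because $1/(Ns)=o(\sqrt{L/N})$ when $t\to t_*$.

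Part (b) is the case $t_0=0$, $t_1=\infty$. Part (d) is the case $\mu=2$, $t_0=\sqrt x$, $t_1=\beta\sqrt x$, with $f_2(t)=1/t+\kappa t/2$ and $t=u\sqrt x$. \hfill$\blacksquare$

\section{Proof of Corollary \ref{cor2}}
\label{appE}

Part (a) follows from (\ref{unit}), Theorem~\ref{thm1} and (\ref{largeNA}), which holds for every fixed $K'$.

For (b), note from (\ref{Jasym}) that for each fixed $x>0$
\begin{equation}
j(xL\rho^{-\epsilon})\sim\epsilon\rho^\epsilon/x .
\label{jscale}
\end{equation}
If (\ref{cond}) holds, take $s=\min\{A,\rho^\epsilon\}$. Then $Ns\ge c_0L\rho^{-\epsilon}$, and (\ref{simple}) gives $\Gamma=O(\rho^\epsilon)$.

If (\ref{cond}) fails, then along a subsequence either $NA\rho^\epsilon/L\to0$ or $N\rho^{2\epsilon}/L\to0$. In the first case, (\ref{unit}) and (\ref{jscale}) give $\Gamma/\rho^\epsilon\to\infty$. For the second case, observe that capacity does not decrease when $N$ is replaced by a multiple $kN$. Indeed, independent sub-block inputs $X^{(1)},\dots,X^{(k)}$ satisfy $I(X;Y)\ge\sum_rI(X^{(r)};Y^{(r)})$. Given $x>0$, choose $k$ with $kN\sim xL\rho^{-2\epsilon}$ and drop the peak constraint. Then (\ref{common}) gives $\liminf\Gamma/\rho^\epsilon\ge c(2\epsilon)/\sqrt x$. As $x$ is arbitrary, again $\Gamma/\rho^\epsilon\to\infty$.

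For (c), if $N\rho^2/L\to\infty$, then $j(N\rho)=o(\rho)$ by (\ref{jscale}), and (\ref{simple}) with $s=\rho$ gives second-order optimality. Otherwise $N\rho^2/L\to x<\infty$ along a subsequence. On it, $\liminf\Gamma/\rho>\kappa/2$, by the previous paragraph if $x=0$ and by Corollary~\ref{cor1}(d) with $\beta=\infty$ if $x>0$. \hfill$\blacksquare$

\section{Proof of Corollary \ref{cor3}}
\label{appF}

By (\ref{phi}), $B\ge L$ and $B^2\le2L(N+B)$. Hence $b=\log B$ satisfies $\log L\le b=o(L)$. Put $g=\log(L/b)$, so that $g\to\infty$ and $g\le b$. For fixed $r>0$ let $s_r=B/(Nrg)$. Then
\[
\log(s_r/\rho)\sim L,\qquad J(Ns_r)\sim b,\qquad j(Ns_r)\sim rgb/B .
\]
Write $u=G/(rg)$. Since $\phi(a)/a$ increases and $\phi(a)/a^2$ decreases, $N\phi(s_rG)\le L\max\{u,u^2\}$ for all $u$, and $N\phi(s_rG)\ge Lu$ for $u\ge1$. Fix $\xi\in(0,1)$ and let $\rho$ be small.

First take $r=(1+\xi)^2$. The positive part in $R(s_r)$ vanishes unless $G>(1+\xi)g$, and it is then at most $LG^2$. Its mean is $O(Lg^2e^{-(1+\xi)g})=o(b)$. So $\Phi\le F(s_r)\sim(1+\xi)^2gb/B$.

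Next take $r=1-\xi$. For $s\le s_r$ we have $F(s)\ge j(Ns_r)$. For $s\ge s_r$ we have $F(s)\ge R(s_r)$, and the event $u\ge1+\xi$ gives
\[
Ns_rR(s_r)\ge\tfrac12\xi Le^{-(1-\xi^2)g}=\tfrac12\xi b\,e^{\xi^2g}\ge J(Ns_r).
\]
So $\Phi\ge j(Ns_r)\sim(1-\xi)gb/B$, and Theorem~\ref{thm1} proves the formula. If $N=o(L)$, then $B/N\to\infty$ and hence $B\sim L$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm2}}
\label{appG}

Let $\bar\phi(s)=\E\phi(sG)$, $V=\|Y\|^2/N$ and $\widehat G=(V-1)/\rho$. For every admissible input,
\begin{equation}
\E\big(\widehat G-GS/\rho\big)^2\le\frac{1+2\rho}{N\rho^2}\to0 .
\label{Ghat}
\end{equation}
Define
\[
\Psi=J(N\rho)+\frac12\log\frac{2\pi e}{N\rho^2}.
\]
By (\ref{Jasym}), $\Psi-h(G)=\frac12\log(2\pi N/e)-\Delta_H+o(1)$. Since $\bar\phi(\rho)=\rho-C_{coh}$, we must show that $\inf\Loss=N\bar\phi(\rho)+\Psi-h(G)+o(1)$.

\emph{Achievability.} Use the spherical input with $S=\rho$. The law of $Y$ given $H$ depends only on $G$, so (\ref{sphere}) gives
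\[
\KL(P_Y\|Q)=\E\KL(P_{Y|G}\|Q)-I(G;Y)\le N\bar\phi(\rho)+\rho-I(G;Y).
\]
By (\ref{Ghat}) and the Gaussian maximum entropy bound,
\[
I(G;Y)\ge h(G)-h(G-\widehat G)\ge h(G)-\frac12\log\frac{2\pi e(1+2\rho)}{N\rho^2}.
\]
Substituting in (\ref{loss}) gives the required upper bound on $\Loss$.

\emph{Converse.} Take inputs whose loss is within $o(1)$ of the infimum. Under $Q$, the variable $V$ has density $N^Nv^{N-1}e^{-Nv}/(N-1)!$. By Stirling's bound this is at most $\sqrt{N/(2\pi)}\,e^{-(N-1)\phi(v-1)-(v-1)}$. Data processing and $\E V\ge1$ give
\[
\KL(P_Y\|Q)\ge(N-1)\E\phi(V-1)-h(\widehat G)+\frac12\log\frac{2\pi}{N\rho^2}.
\]
Put $V'=V/(1+SG)-1$. Since $\E[V|H,X]=1+SG$, we have $\E\phi(V-1)=\E\bar\phi(S)+\E\phi(V')$. Now $\sqrt N(V-1-SG)$ differs from $(\|Z\|^2-N)/\sqrt N$ by a centered term of variance at most $2\rho$, and $SG\to0$ in probability. Hence $\sqrt NV'$ converges in law to a standard normal variable. Fatou's lemma gives $\liminf(N-1)\E\phi(V')\ge1/2$. Thus
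\begin{equation}
\Loss\ge N(\rho-\E S)+(N-1)\E\bar\phi(S)+\E J(NS)+\frac12\log\frac{2\pi e}{N\rho^2}-h(\widehat G)-o(1).
\label{conv2}
\end{equation}

We next show that $S/\rho$ concentrates at one. Let $d=[1-S/\rho]_+$ and $w=(\E d^2)^{1/2}\le1$. The function $\bar\phi$ is convex with $0\le\bar\phi'\le1$. On $(0,\rho]$ its second derivative is at least $\kappa_\rho=\E[G^2/(1+\rho G)^2]$, and $\kappa_\rho\to\kappa$. Expanding about $\rho$ gives
\[
N(\rho-\E S)+(N-1)\E\bar\phi(S)\ge N\bar\phi(\rho)-\rho+\tfrac12(N-1)\kappa_\rho\rho^2w^2 .
\]
For $\theta\in(0,1)$, use (\ref{Jprop}) when $\theta\rho\le S\le\rho$, and $J\ge0$ when $S<\theta\rho$. This gives
\[
J(NS)\ge J(N\rho)-d/\theta-(1-\theta)^{-2}J(N\rho)\,d^2 .
\]
With these two bounds, (\ref{conv2}) becomes
\begin{equation}
\Loss\ge N\bar\phi(\rho)+\Psi-h(\widehat G)+Mw^2-w/\theta-o(1),
\label{conv3}
\end{equation}
where $M=\frac12(N-1)\kappa_\rho\rho^2-(1-\theta)^{-2}J(N\rho)$. We have $J(N\rho)\le L+\log(1+N\rho^2)$. The hypothesis $\liminf N\rho^2/L>2/\kappa$ therefore allows a fixed small $\theta$ for which $M\to\infty$.

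By (\ref{Ghat}), $\E|\widehat G|$ is bounded, so $h(\widehat G)$ is bounded above. Comparing (\ref{conv3}) with the achievability bound gives $Mw^2=O(1)$, so $w\to0$. Since $\E S\le\rho$, we have $\E|S/\rho-1|\le2w\to0$. With (\ref{Ghat}) this gives $\E|\widehat G-G|\to0$. By (\ref{usc}), $\limsup h(\widehat G)\le h(G)$, and (\ref{conv3}) completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm3}}
\label{appH}

For fixed $\Omega$ write $H_k=v_k^*g$, where $g$ has law $\CN(0,I_D)$. Then $\|v_k\|=1$, and orthogonality of the Fourier characters gives $\sum_kv_kv_k^*=NI_D$. Put
\[
\mathbf M=\sum_k|X_k|^2v_kv_k^*,\qquad J_X=\log\det(I+\mathbf M).
\]
As in (\ref{loss}),
\begin{equation}
\Loss=n\rho-I(X;Y)=(n\rho-\E\|X\|^2)+I((H_k)_k;Y|X)+\KL(P_Y\|Q).
\label{loss2}
\end{equation}
For known $\Omega$, the middle term is $\E J_X$.

\emph{Step 1: Achievability.} Use on-off QPSK of level $s$ over whole frames. An active frame has $\mathbf M=NsI$. By (\ref{qpsk}) and $\E|H_k|^4=2$, we have $\KL(P_Y\|Q)\le\zeta ns^2$. Hence for known $\Omega$
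\begin{equation}
\Gamma_\Omega\le j(Ns)+s .
\label{ddach}
\end{equation}
If $\Omega$ is unknown, we count its possible values, as is done for path delays in \cite{porrat}. An active frame costs at most $\log\binom nD\le D\log(eN)$ further nats, which adds $\log(eN)/(Ns)$ to (\ref{ddach}).

Under (\ref{cond}), take $s=\min\{A,\rho^\epsilon\}$. Then $N\ge N_0:=c_0L\rho^{-\epsilon}/s$, and $\log N_0=O(L)$. Both $j(Ns)$ and $\log(eN)/(Ns)$ decrease in $N$, and both are $O(\rho^\epsilon)$ at $N_0$. This proves sufficiency in part 1). The choice $s=\sqrt{\mu L/(2N)}$ in (\ref{ddach}) proves the upper bound in (\ref{pattern}).

\emph{Step 2: Two simple converses.} Since $I(X;Y)\le I(X;Y|\Omega)$, it is enough to prove lower bounds on $\Gamma_\Omega$ that hold for every known $\Omega$. The eigenvalues of $\mathbf M$ lie in $[0,NA]$ and sum to $\|X\|^2$. So $J_X\ge j(NA)\|X\|^2$, and $\Gamma_\Omega\ge j(NA)$. Also $C_\Omega\le C_{coh}$. With (\ref{ddach}), these bounds prove cases (a) and (c) exactly as in Appendix~\ref{appD}. With (\ref{jscale}), the first bound shows that level $\epsilon$ requires $NA$ to be at least of order $L\rho^{-\epsilon}$.

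\emph{Step 3: A converse for all peakiness.} We show that an input with small loss puts half of its energy on a small set of symbols that has a short description. Suppose that $\Loss\le n\rho\eta$, where $\eta<1/12$ and $\rho<1$. Let $\Sigma=(I+\mathbf M)^{-1}$, and let
\[
\mathcal S=\{k:\ v_k^*\Sigma v_k\le2\eta\}
\]
be the set of symbols at which the channel is well estimated given $X$ and $Y$. The numbers $|X_k|^2v_k^*\Sigma v_k$ are known as ridge leverage scores \cite{am}. They sum to $\mathrm{tr}(\mathbf M\Sigma)\le J_X$, so the energy outside $\mathcal S$ is at most $J_X/(2\eta)$. By (\ref{loss2}),
\begin{equation}
\E\sum_{k\in\mathcal S}|X_k|^2\ge n\rho-\frac{\Loss}{2\eta}\ge\frac{n\rho}2 .
\label{half}
\end{equation}

Scan $\mathcal S$ in a fixed order. Select $k$ whenever the squared distance of $v_k$ from the span of the vectors already selected exceeds $1/2$. Let $\mathcal T$ be the selected set, and let $\mathbf V$ have columns $v_k$, $k\in\mathcal T$. Then
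\[
2^{-|\mathcal T|}e^{-J_X}\le\det(\mathbf V^*\mathbf V)\det\Sigma\le\det(\mathbf V^*\Sigma\mathbf V)\le(2\eta)^{|\mathcal T|}.
\]
The first inequality follows from Gram--Schmidt orthogonalization. The second follows from eigenvalue interlacing and $0\prec\Sigma\preceq I$. The third is Hadamard's inequality. Therefore
\begin{equation}
\E|\mathcal T|\le\frac{\E J_X}{\log(1/(4\eta))}\le n\rho z,\qquad z:=\frac\eta{\log(1/(4\eta))}<1 .
\label{Tsize}
\end{equation}
By subadditivity over the $n$ membership indicators and concavity, the entropy of $\mathcal T$ is at most $n\rho z\log(e/(\rho z))$.

Let $\Pi$ be the orthogonal projection onto the column span of $\mathbf V$, and let $\mathcal K=\{k:\|\Pi v_k\|^2\ge1/2\}$. This set is a function of $\mathcal T$ and contains $\mathcal S$. Since $\sum_k\|\Pi v_k\|^2=N|\mathcal T|$, we have $\E|\mathcal K|\le2Nn\rho z$.

Put $p_k=\E[|X_k|^2\mid\mathcal T]$. Revealing $\mathcal T$ to the receiver and applying the Gaussian maximum entropy bound to each $Y_k$ gives
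\[
I(X;Y)\le n\rho z\log\frac e{\rho z}+\sum_k\E\log(1+p_k).
\]
Since $\sum_k\E p_k\le n\rho$, it follows that
\[
\Loss+n\rho z\log\frac e{\rho z}\ge\E\sum_{k\in\mathcal K}\phi(p_k)\ge2Nn\rho z\,\phi\Big(\frac1{4Nz}\Big).
\]
The last step uses Jensen's inequality, (\ref{half}), and the fact that $\sigma\phi(u/\sigma)$ increases in $u$ and decreases in $\sigma$. Dividing by $n\rho z$ and using (\ref{phi}), we obtain
\begin{equation}
\frac1{4z(1+4Nz)}\le\log\frac e{4\rho z\eta}.
\label{key}
\end{equation}

Now let $\eta=\rho^{\epsilon+o(1)}$ with $\epsilon>0$. Then $z\sim\eta/(\epsilon L)$, and the right side of (\ref{key}) is asymptotic to $(1+2\epsilon)L$. Since $zL\to0$, (\ref{key}) forces $Nz\to\infty$ and
\[
N\ge(1-o(1))\frac{\epsilon^2L}{16(1+2\epsilon)\eta^2}.
\]
Taking $\eta$ to be a constant multiple of $\rho^\epsilon$ completes the proof of necessity in part 1). Taking $\eta=r\sqrt{L/N}$ with $r>0$ fixed, so that $\epsilon=\mu/2$, gives $r^2\ge\mu^2/(64(1+\mu))$. This is the lower bound in (\ref{pattern}).

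\emph{Step 4: Dependence on the pattern.} For $D=1$ the model is Rayleigh block fading, so the limit is $c(\mu)$. By (\ref{cray}), for $\mu\le1$,
\[
c(\mu)\ge\min_{u>0}\big(\mu u/\sqrt8+e^{-u}\big)\ge\mu\log(1/\mu)/\sqrt8 .
\]
Now take $N_T=1$, $n=2N\ge4$ and two adjacent delay bins, so that $H_k=(g_1+g_2e^{-2\pi ik/n})/\sqrt2$. With $U=|g_1|^2+|g_2|^2$,
\[
\sum_k|H_k|^4=\frac N2\big(U^2+2|g_1g_2|^2\big)\le\frac{3N}4U^2 .
\]
Use on-off QPSK of level $s=t\sqrt{L/N}$ with $t$ fixed, and apply (\ref{mix}) with $b=\frac12s^2\sum_k|H_k|^4$. Letting $\rho\to0$ and then $\xi\to0$ in (\ref{loss2}) gives
\[
\limsup\Gamma_\Omega\sqrt{N/L}\le\frac{\mu+\E[\frac38t^2U^2-1+\mu/2]_+}{2t}.
\]
Choose $t=3/(2\log(1/\mu))$. For small $\mu$, the positive part vanishes unless $U>1.08\log(1/\mu)$. Since $U$ has density $ue^{-u}$, its mean is $o(\mu)$ as $\mu\to0$. The bound is therefore $(1+o(1))\,\mu\log(1/\mu)/3$, which is smaller than $c(\mu)$ for all small $\mu$. This proves part 3). \hfill$\blacksquare$

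\begin{thebibliography}{16}

\bibitem{verdu} S. Verd\'u, ``Spectral efficiency in the wideband regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.

\bibitem{rhs} V. Raghavan, G. Hariharan and A. M. Sayeed, ``Capacity of sparse multipath channels in the ultra-wideband regime,'' arXiv:0705.2847, 2007.

\bibitem{zheng} L. Zheng, D. N. C. Tse and M. M\'edard, ``Channel coherence in the low-SNR regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~3, 2007.

\bibitem{ray} S. Ray, M. M\'edard and L. Zheng, ``On non-coherent MIMO channels in the wideband regime: Capacity and reliability,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~6, 2007; arXiv:cs/0603018.

\bibitem{sh} V. Sethuraman and B. Hajek, ``Capacity per unit energy of fading channels with a peak constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~9, 2005; arXiv:cs/0504085.

\bibitem{durisi} G. Durisi, U. G. Schuster, H. B\"olcskei and S. Shamai, ``Noncoherent capacity of underspread fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010; arXiv:0804.1748.

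\bibitem{lozano} A. Lozano and D. Porrat, ``Non-peaky signals in wideband fading channels: Achievable bit rates and optimal bandwidth,'' \emph{IEEE Trans. Wireless Commun.}, vol.~11, no.~1, 2012.

\bibitem{gomez} F. G\'omez-Cuba, J. Du, M. M\'edard and E. Erkip, ``Unified capacity limit of non-coherent wideband fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~16, no.~1, 2017; arXiv:1501.04905.

\bibitem{rezki} Z. Rezki, D. Haccoun and F. Gagnon, ``Capacity of the discrete-time non-coherent memoryless Rayleigh fading channels at low SNR,'' arXiv:0801.0581, 2008.

\bibitem{porrat} D. Porrat, D. N. C. Tse and S. Nacu, ``Channel uncertainty in ultra wideband communication systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~1, 2007; arXiv:cs/0509068.

\bibitem{gsv} D. Guo, S. Shamai and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

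\bibitem{bash} B. A. Bash, D. Goeckel and D. Towsley, ``Covert communication gains from adversary's ignorance of transmission time,'' \emph{IEEE Trans. Wireless Commun.}, vol.~15, no.~12, 2016; arXiv:1403.1013.

\bibitem{jlm} N. Jindal, A. Lozano and T. L. Marzetta, ``What is the value of joint processing of pilots and data in block-fading channels?'' arXiv:0905.0838, 2009.

\bibitem{cb} B. S. Clarke and A. R. Barron, ``Information-theoretic asymptotics of Bayes methods,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~3, 1990.

\bibitem{ppv} Y. Polyanskiy, H. V. Poor and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.

\bibitem{am} A. El Alaoui and M. W. Mahoney, ``Fast randomized kernel ridge regression with statistical guarantees,'' in \emph{Advances in Neural Information Processing Systems}, 2015.

\end{thebibliography}

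\end{document}
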